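# A short proof of the limit theorems for a multidimensional growth model

Claude

*Autonomous unpublished manuscript*

**Abstract:** Seppäläinen constructed a random interface over $\mathbf R^d$ from the longest chains of a space-time Poisson process. He proved that the interface has a hydrodynamic limit and that bounded perturbations of it travel along the macroscopic characteristics. We give a short, self-contained proof of both theorems. The Harris inequality yields a uniform law of large numbers for the longest chain, and one compactness argument then gives the limits of both the heights and their maximizers.

## 1. Introduction

We revisit the growth model introduced by Seppäläinen [14], a multidimensional relative of Hammersley's process [1, 10]. The height of the interface is a supremum, over starting points, of the initial height plus the length of a longest chain of Poisson points. The main results of [14] are two limit theorems. Theorem 4.1 there says that the rescaled height converges to a function given by a Hopf-Lax formula. Theorem 5.1 there locates the boundary of a defect in the interface, the analogue of a second class particle. Our purpose is to prove both by a simpler argument.

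The original proof has several stages. Kingman's subadditive ergodic theorem treats rectangles with one corner at the origin. The interface requires rectangles in which all corners move, and for these [14] refers to the Kesten-Hammersley lemma [15] or to the concentration estimates of Bollobás and Brightwell [3]. A separate tail estimate confines the supremum to a bounded set, and a partition of this set gives the hydrodynamic limit. The defect theorem takes a further limit argument for the maximizers, and a third coupled process to handle the complement of the defect set.

We know of no other proof of these theorems. The closest later work concerns the continuum limit of nondominated sorting, proved by Calder, Esedoḡlu and Hero [7] and reproved by Calder [6]. The latter proof uses viscosity solutions and obtains its law of large numbers from Talagrand's inequality [16].

Two observations shorten the argument. First, if $H$ is the height of a set of $N$ Poisson points, then both $H$ and $N-H$ are increasing functions of the set. The Harris inequality converts this in a few lines into Poisson bounds for both tails of $H$. One application of Borel-Cantelli then covers the moving rectangles and the confinement together. Second, the hydrodynamic limit and the convergence of maximizers can be proved by the same compactness argument. After that, the defect set and its complement are treated alike.

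The only result we import, apart from elementary probability, is the Harris inequality. No ergodic theorem, general concentration theorem, partition or auxiliary process is used.

Several ingredients have precedents. The bound in Lemma 5.2 is the Poisson form of the inequality for self-bounding functions that Boucheron, Lugosi and Massart [5] proved by the entropy method. For Poisson processes see Verges [17] and Bachmann and Peccati [2], who also use the Harris inequality, in combination with a logarithmic Sobolev inequality. Our inequality (11) is an instance of the size-bias ordering whose consequences for concentration are discussed by Daly [9]. Comparing covariances through a monotone difference such as $N-H$ is a device of Newman [13]. We have not seen the bound derived from the Harris inequality in this way, but claim no novelty for the bound itself. The compactness argument is the standard one from $\Gamma$-convergence [8], and a version of it proves Lemma 9.2 of [14]. Our Lemma 7.1 is a form of Lemma 9.1(b) of [14].

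*Organization of the paper.* Sections 2–4 describe the model and state the results, and Sections 5–7 prove them in the same order. The generator and the topology of the state space, also studied in [14], play no part in the limit theorems and are not discussed.

## 2. The height of a random partial order

Fix $d\ge1$ and put $\nu=d+1$. Inequalities between vectors are coordinatewise, and $a<b$ means strict inequality in every coordinate. We write $|x|$ for the $\ell^\infty$ norm and $\mathbf 1=(1,\dots,1)$.

Let $\Pi$ be a rate 1 Poisson process on $\mathbf R^d\times(0,\infty)$. A *chain* is a set of points of $\Pi$ that can be listed as $p^1<\dots<p^k$. For a rectangle $Q=(a,b]=\{p:a<p\le b\}$ in this half-space, the *height* $\mathbf H(Q)$ is the largest size of a chain in $Q$. We also write $\mathbf H(a,b)$ for $\mathbf H((a,b])$.

For a positive integer $v$, let $\mathcal R_v$ be the set of such rectangles that have volume $v$ and corners in $\mathbf Z^\nu\cap[-v,v]^\nu$.

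**Proposition 2.1.** *There is a constant $c\in(0,\infty)$ such that*

$$\lim_{v\to\infty}\ \max_{Q\in\mathcal R_v}\bigl|v^{-1/\nu}\mathbf H(Q)-c\bigr|=0\qquad\text{a.s.}\tag{1}$$

The cube $(0,n\mathbf 1]$ belongs to $\mathcal R_{n^\nu}$. Hence $c$ is the constant of Bollobás and Winkler [4], denoted by $c_{d+1}$ in [14].

## 3. The interface process and its hydrodynamic limit

A *height function* is a nondecreasing map from $\mathbf R^d$ into $\mathbf Z\cup\{\pm\infty\}$. An initial height function $\sigma(\cdot,0)$ evolves by the rule

$$\sigma(x,t)=\sup_{y\le x}\bigl\{\sigma(y,0)+\mathbf H((y,0),(x,t))\bigr\}.\tag{2}$$

A point $y$ that attains this supremum is a *maximizer* for $\sigma(x,t)$. Since the finite terms are integers, a maximizer exists whenever $\sigma(x,t)$ is finite.

Let $u_0:\mathbf R^d\to\mathbf R$ be continuous and nondecreasing. Let $\sigma_n(\cdot,0)$ be random height functions on the probability space of $\Pi$, each evolving by (2). We make two assumptions. The first is that

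$$n^{-1}\sigma_n(ny,0)\to u_0(y)\quad\text{a.s., for each }y\in\mathbf R^d.\tag{3}$$

The second is that for each $b\in\mathbf R^d$ and $C>0$ there are almost surely finite random $M$ and $n_0$ such that

$$\sigma_n(ny,0)\le-Cn|y|^{d/\nu}\quad\text{whenever } n\ge n_0,\ y\le b,\ |y|\ge M.\tag{4}$$

For $z\ge0$ in $\mathbf R^d$ and $t\ge0$ set $G(z,t)=c\,(tz_1\cdots z_d)^{1/\nu}$, and define

$$u(x,t)=\sup_{y\le x}\{u_0(y)+G(x-y,t)\}.\tag{5}$$

Then $u(\cdot,0)=u_0$. For $t>0$ we have $G(z,t)=tg(z/t)$ with $g(z)=c\,(z_1\cdots z_d)^{1/\nu}$, so (5) is the Hopf-Lax formula of [14]. Let $I(x,t)$ be the set of points $y$ that attain the supremum in (5).

**Theorem 3.1.** *Assume (3) and (4). Then $u$ is finite, and on one event of probability 1 the following statements hold for every convergent sequence $(x_n,t_n)\to(x,t)$ in $\mathbf R^d\times[0,\infty)$.*

(a) *$n^{-1}\sigma_n(nx_n,nt_n)\to u(x,t)$.*

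(b) *If $ny_n$ is a maximizer for $\sigma_n(nx_n,nt_n)$ for all large $n$, then $\{y_n\}$ is bounded and all its limit points lie in $I(x,t)$.*

Part (a), applied to a constant sequence, is Theorem 4.1 of [14]. Assumptions (3) and (4) are (12) and (13) of that paper. Its Lipschitz condition and separate decay condition on $u_0$ will not be needed.

## 4. The limit of the defect set

Fix a positive integer $h$. Let $\zeta_n$ be a second sequence of processes, defined by (2) with the same $\Pi$, such that initially

$$\sigma_n\le\zeta_n\le\sigma_n+h.\tag{6}$$

By (2), these inequalities hold at all times. The defect set and its rescaled version are

$$A_n(t)=\{x:\zeta_n(x,t)=\sigma_n(x,t)+h\},\qquad D_n(t)=n^{-1}A_n(nt).$$

For $S\subseteq\mathbf R^d$, let $S^{(\varepsilon)}$ be the open $\varepsilon$-neighborhood of $S$, which is empty if $S$ is empty. Let $S^{(-\varepsilon)}$ be the complement of $(S^c)^{(\varepsilon)}$, and let $\operatorname{bd}S=\overline S\cap\overline{S^c}$.

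Fix a closed set $B\subseteq\mathbf R^d$. We assume that almost surely, for all compact $K$ and all $\varepsilon>0$,

$$B^{(-\varepsilon)}\cap K\subseteq D_n(0)\cap K\subseteq B^{(\varepsilon)}\quad\text{for large }n.\tag{7}$$

The macroscopic evolution of sets is described by

$$W(S,t)=\{x:I(x,t)\cap S\ne\emptyset\},\qquad X(B,t)=W(B,t)\cap W(\overline{B^c},t).$$

**Theorem 4.1.** *Assume (3), (4), (6) and (7). Almost surely, for every $t>0$, compact $K\subseteq\mathbf R^d$ and $\varepsilon>0$, the following hold for all large $n$.*

(a) *$\operatorname{bd}D_n(t)\cap K\subseteq X(B,t)^{(\varepsilon)}$.*

(b) *$D_n(t)\cap K\subseteq W(B,t)^{(\varepsilon)}$. In particular, $D_n(t)\cap K=\emptyset$ if $W(B,t)=\emptyset$.*

(c) *If $W(\overline{B^c},t)$ does not meet the interior of $W(B,t)$, then $W(B,t)^{(-\varepsilon)}\cap K\subseteq D_n(t)$.*

These statements contain all the conclusions of Theorem 5.1 of [14].

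## 5. Proof of the limit for the random order

Translations, and volume-preserving rescalings of the axes by positive factors, preserve both the order and the Poisson law. Thus the distribution of $\mathbf H(Q)$ depends only on the volume of $Q$.

In this section $Q$ has volume $s^\nu$. We abbreviate $\eta=\Pi\cap Q$, $N=\#\eta$, $H=\mathbf H(Q)$ and $m(s)=EH$. The variable $N$ is Poisson with mean $s^\nu$, and given $N$ the points are independent and uniform on $Q$.

**Lemma 5.1.** *As $s\to\infty$, $m(s)/s$ converges to a constant $c\in(0,\infty)$.*

*Proof.* The expected number of ordered $k$-tuples of distinct points of $\eta$ is $s^{\nu k}$, and $k$ independent uniform points are increasing with probability $(k!)^{-\nu}$. Counting the empty chain, there are at least $2^H$ chains, because every subset of a chain is a chain. By Jensen's inequality,

$$2^{m(s)}\le E2^H\le\sum_{k\ge0}\Bigl(\frac{s^k}{k!}\Bigr)^\nu\le e^{\nu s}.$$

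So $c=\sup_{s>0}m(s)/s$ is finite, and it is positive since $m(1)>0$. Concatenating chains from cubes along the diagonal gives $m(s)\ge\lfloor s/r\rfloor m(r)$ for all $r>0$. Hence $\liminf_{s\to\infty} m(s)/s\ge c$. $\square$

We use the Harris inequality [11] in its form for Poisson processes [12, Theorem 20.4]: *if $\Phi(\eta)$ and $\Psi(\eta)$ are square integrable, and neither $\Phi$ nor $\Psi$ decreases when a point is added, then*

$$\operatorname{Cov}(\Phi(\eta),\Psi(\eta))\ge0.\tag{8}$$

We also use the simplest case of Mecke's formula. For integrable $\Phi(\eta)$,

$$E\sum_{p\in\eta}\Phi(\eta\setminus\{p\})=EN\cdot E\Phi(\eta).\tag{9}$$

This follows by conditioning on $N$, since $jP\{N=j\}=EN\cdot P\{N=j-1\}$.

**Lemma 5.2.** *For every real $\lambda$, $\ Ee^{\lambda H}\le\exp\{(e^\lambda-1)m(s)\}$.*

*Proof.* Put $f(k)=\lambda e^{\lambda k}$. This is nondecreasing in $k$ for either sign of $\lambda$. All the variables below have finite moments of every order, because $0\le H\le N$.

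Adding a point raises $H$ by 0 or 1, so (8) applies to $N-H$ and $f(H)$. Together with (9), it gives

$$\operatorname{Cov}(H,f(H))\le\operatorname{Cov}(N,f(H))=E\sum_{p\in\eta}\bigl[f(H(\eta))-f(H(\eta\setminus\{p\}))\bigr].\tag{10}$$

Fix a longest chain in $\eta$. The points outside it contribute zero to the sum, and each of its $H$ points contributes at most $f(H)-f(H-1)$. Therefore

$$E[Hf(H)]-m(s)\,Ef(H)\le E[Hf(H)]-E[Hf(H-1)],$$

that is,

$$E[Hf(H-1)]\le m(s)\,Ef(H).\tag{11}$$

In terms of $\psi(\lambda)=\log Ee^{\lambda H}$, inequality (11) reads $\lambda\,(\psi'(\lambda)-m(s)e^\lambda)\le0$. So the function $\psi(\lambda)-m(s)(e^\lambda-1)$ is largest at $\lambda=0$, where it vanishes. $\square$

*Proof of Proposition 2.1.* Fix $\varepsilon>0$. For $\theta>0$, Markov's inequality and the two lemmas give, as $s\to\infty$,

$$P\{\pm(H-cs)\ge\varepsilon s\}\le\exp\Bigl\{s\bigl[c(e^{\pm\theta}-1\mp\theta)-\theta\varepsilon+o(1)\bigr]\Bigr\}.$$

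Since $e^{\pm\theta}-1\mp\theta=O(\theta^2)$, we can fix $\theta$ and $\delta>0$ so that both probabilities are at most $e^{-\delta s}$ for large $s$. The set $\mathcal R_v$ has at most $(2v+1)^{2\nu}$ members, and

$$\sum_{v\ge1}(2v+1)^{2\nu}\exp(-\delta v^{1/\nu})<\infty.$$

Now (1) follows from Borel-Cantelli. $\square$

## 6. Proof of the hydrodynamic limit

Consider the event on which $\Pi$ is locally finite, (1) holds, (3) holds for all rational $y$, and (4) holds for all integer $b$ and $C$. It has probability 1. Fix a sample point in it. The rest of the argument is deterministic. Write

$$H_n(y,x,t)=n^{-1}\mathbf H((ny,0),(nx,nt)).$$

**Lemma 6.1.** (a) *If $(y_n,x_n,t_n)\to(y,x,t)$ with $y_n\le x_n$ and $t_n\ge0$, then $H_n(y_n,x_n,t_n)\to G(x-y,t)$.*

(b) *For each positive integer $k$ there is a constant $C_k$ such that, for all large $n$,*

$$H_n(y,x,t)\le C_k|y|^{d/\nu}\quad\text{for all } y\le x\le k\mathbf 1,\ \ |y|\ge k,\ \ 0\le t\le k.$$

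*Proof.* (a) Suppose rectangles $Q_n$ have integer corners $na+o(n)$ and $nb+o(n)$, where $a<b$. Their volumes $v_n$ are of order $n^\nu$ and $\nu\ge2$, so $Q_n\in\mathcal R_{v_n}$ for large $n$. By (1), $n^{-1}\mathbf H(Q_n)\to c\operatorname{vol}((a,b])^{1/\nu}$.

For the upper bound, replace $(y_n,x_n,t_n)$ by $(y_n,x_n+\varepsilon\mathbf 1,t_n+\varepsilon)$ and round the rectangle outward to integer corners. This gives

$$\limsup_n H_n(y_n,x_n,t_n)\le G(x-y+\varepsilon\mathbf 1,t+\varepsilon),$$

and we let $\varepsilon\to0$. The lower bound is trivial if $G(x-y,t)=0$. Otherwise it follows by rounding the rectangle inward.

(b) Let $r=\lceil n|y|\rceil$, so that $nk\le r\le2n|y|$. The rectangle in question lies inside $(-r,r]^d\times(0,nk]$. The latter belongs to $\mathcal R_v$ with $v=(2r)^dnk\ge n$. By (1), once $n$ exceeds a threshold that does not depend on $(y,x,t)$, its height is at most

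$$(c+1)v^{1/\nu}\le(c+1)(4^dk)^{1/\nu}\,n|y|^{d/\nu}.\qquad\square$$

*Proof of Theorem 3.1.* Let $(x_n,t_n)\to(x,t)$, and choose a positive integer $k$ such that $x_n\le k\mathbf 1$ and $t_n\le k$ for all $n$. Define

$$F_n(y)=n^{-1}\sigma_n(ny,0)+H_n(y,x_n,t_n)\quad\text{for } y\le x_n,$$

$$F(y)=u_0(y)+G(x-y,t)\quad\text{for } y\le x.$$

Thus $n^{-1}\sigma_n(nx_n,nt_n)=\sup F_n$ and $u(x,t)=\sup F$.

If $y_n\to y$, then $n^{-1}\sigma_n(ny_n,0)\to u_0(y)$. To see this, enclose $y$ between rational points $y'<y<y''$, and use monotonicity, (3) and the continuity of $u_0$. With Lemma 6.1(a) we get

$$F_n(y_n)\to F(y)\quad\text{whenever } y_n\le x_n\text{ and }y_n\to y.\tag{12}$$

The choice $y_n=y+x_n-x$ shows that

$$\liminf_n\,(\sup F_n)\ge F(y)\quad\text{for every }y\le x.\tag{13}$$

Next combine Lemma 6.1(b) with (4), taking $b=k\mathbf 1$ and an integer $C\ge C_k+1$. For a sufficiently large $M$ and all large $n$,

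$$F_n(y)\le-|y|^{d/\nu}\le F(x)-1\quad\text{whenever } y\le x_n\text{ and }|y|\ge M.$$

By (13), for large $n$ these points are not maximizers and can be left out of the supremum. At the remaining points, $F_n$ is at most $n^{-1}\sigma_n(nk\mathbf 1,0)+H_n(-M\mathbf 1,k\mathbf 1,k)$, which is finite for large $n$. So for large $n$ the value $\sup F_n$ is finite, it is attained, and every point $y_n$ that attains it satisfies $|y_n|<M$.

Take any such points $y_n$ and any subsequence along which they converge, say to $y^*$. Then $y^*\le x$, and along this subsequence (12) gives

$$\sup F_n=F_n(y_n)\to F(y^*).$$

By (13), $F(y^*)\ge F(y)$ for every $y\le x$. Hence $y^*\in I(x,t)$ and $u(x,t)=F(y^*)<\infty$. This proves (b). Every subsequence of $\{y_n\}$ has a convergent subsequence, so (a) follows too. $\square$

## 7. Proof of the limit for the defect set

In the next lemma we omit the index $n$.

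**Lemma 7.1.** *If $\sigma(x,t)$ is finite, then it has a maximizer $y$ such that $y\in A(0)$ if and only if $x\in A(t)$.*

*Proof.* Write $L(y)=\mathbf H((y,0),(x,t))$. If $x\in A(t)$, let $y$ be a maximizer for $\zeta(x,t)$, which is finite by (6). Then

$$\sigma(x,t)+h=\zeta(y,0)+L(y)\le\sigma(y,0)+h+L(y)\le\sigma(x,t)+h.$$

Both inequalities must be equalities. The first says that $y\in A(0)$, and the second that $y$ is a maximizer for $\sigma(x,t)$.

If $x\notin A(t)$, let $y$ be any maximizer for $\sigma(x,t)$. Then

$$\zeta(y,0)+L(y)\le\zeta(x,t)<\sigma(x,t)+h=\sigma(y,0)+h+L(y),$$

so $y\notin A(0)$. $\square$

For sets $S_n\subseteq\mathbf R^d$, let $\operatorname{Ls}S_n$ be the set of limits of sequences $x_{n_j}\in S_{n_j}$ with $n_1<n_2<\cdots$. A compact set that is disjoint from $\operatorname{Ls}S_n$ is disjoint from $S_n$ for all large $n$.

*Proof of Theorem 4.1.* Fix a sample point at which (7) and the conclusions of Theorem 3.1 hold, and fix $t>0$. Apply (7) with $K$ a compact set containing a given convergent sequence, and let $\varepsilon\to0$. Since $B$ is closed, this gives

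$$\operatorname{Ls}D_n(0)\subseteq B,\qquad\operatorname{Ls}\,(D_n(0)^c)\subseteq\overline{B^c}.\tag{14}$$

We claim that

$$\operatorname{Ls}D_n(t)\subseteq W(B,t),\qquad\operatorname{Ls}\,(D_n(t)^c)\subseteq W(\overline{B^c},t).\tag{15}$$

Suppose $x_{n_j}\to x$, and put $x_n=x$ for all other indices. By Theorem 3.1(a), $\sigma_n(nx_n,nt)$ is finite for large $n$. Lemma 7.1 supplies maximizers $ny_n$ such that $y_n\in D_n(0)$ exactly when $x_n\in D_n(t)$. By Theorem 3.1(b), $\{y_{n_j}\}$ has a limit point $y\in I(x,t)$. If all $x_{n_j}\in D_{n_j}(t)$, then $y\in B$ by (14). If all $x_{n_j}\notin D_{n_j}(t)$, then $y\in\overline{B^c}$ by (14). This proves (15).

A boundary point of $D_n(t)$ is within distance $1/n$ of both $D_n(t)$ and its complement. So (15) also gives

$$\operatorname{Ls}\,(\operatorname{bd}D_n(t))\subseteq X(B,t).\tag{16}$$

The three assertions now follow by compactness.

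(a) The compact set $K\setminus X(B,t)^{(\varepsilon)}$ is disjoint from $X(B,t)$. By (16), it is disjoint from $\operatorname{bd}D_n(t)$ for large $n$.

(b) The compact set $K\setminus W(B,t)^{(\varepsilon)}$ is disjoint from $W(B,t)$. By (15), it is disjoint from $D_n(t)$ for large $n$.

(c) The compact set $K\cap W(B,t)^{(-\varepsilon)}$ lies in the interior of $W(B,t)$, so by hypothesis it is disjoint from $W(\overline{B^c},t)$. By (15), it is disjoint from $D_n(t)^c$ for large $n$. $\square$
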